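# Commutative $B_\infty$-algebras over arbitrary rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foissy and Patras proved that, over a field of characteristic zero, every commutative $B_\infty$-algebra is a shuffle algebra. We prove that over any commutative ring, a commutative $B_\infty$-algebra on a projective module is a shuffle algebra if and only if $p$-th powers in its augmentation ideal are divisible by $p$ for every prime $p$. We also parametrize all commutative $B_\infty$-structures on a free module by explicit independent coordinates. In particular, they all lift to characteristic zero. In characteristic $p$ we extend Kuhn's classification of split Hopf algebras beyond the graded case, and we determine when a $B_\infty$-algebra is determined by its formal group.

## 1. Introduction

Let $R$ be a commutative ring. Modules are $\mathbb Z/2$-graded, linear maps are even, and the Koszul sign rule applies. "Commutative" means graded commutative with odd elements squaring to zero. The ordinary case is the one where everything is even.

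Let $T(V)=\bigoplus_{n\ge0}V^{\otimes n}$ carry the deconcatenation coproduct. Write $T_+(V)$ for the part of positive length and $\pi:T(V)\to V$ for the projection. A *structure* on $V$ is a commutative product $*$, with the empty word as unit, that makes $T(V)$ a bialgebra. The Hopf algebra $H=(T(V),*)$ is a *commutative $B_\infty$-algebra*. Its module of primitives is $V$. An isomorphism is *strict* if it is the identity on $V$.

We write $\bullet$ for the shuffle product and put $\mathrm{Sh}(V)=(T(V),\bullet)$. A commutative non-unital algebra $A$ has a quasi-shuffle algebra $\mathrm{QSh}(A)$, characterized by $\pi(u*v)=\pi(u)\pi(v)$ for $u,v\in T_+(A)$.

### Previous results

* **Characteristic zero.** Over a field of characteristic zero, Foissy and Patras [FP, §8] proved that $H\cong\mathrm{Sh}(V)$ always. The quasi-shuffle case is due to Newman–Radford [NR] and Hoffman [H], and the graded case to Bellingeri–Ferrucci–Tapia [BFT]. There are recent variants for twisted bialgebras [F, Theorem 8.1.9] and Zinbiel algebras [Ke].
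* **Characteristic $p$.** Call $H$ *split* if $V\subset T_+(V)$ has a linear retraction commuting with $p$-th powers. Building on Goerss–Lannes–Morel [GLM], Kuhn [Ku] classified the split $H$ that are connected graded of finite type over a perfect field. The invariant is $V$ with its Frobenius map. Newman and Radford [NR] had treated quasi-shuffle algebras under a nilpotence hypothesis.
* **The integers.** Buchstaber and Grbić [BG] study when $H_*(\Omega\Sigma K;\mathbb Z)$ is primitively generated, which is the dual question for $\mathrm{QSh}(\widetilde H^*K)$. They give topological sufficient conditions and compute examples.
* **Formal groups.** For $V=R$, a structure is a one-dimensional commutative formal group law, and Lazard [L] parametrized these. For finite-dimensional $V$ over a field, the dual of $H$ is a non-commutative formal Lie group in the sense of Nori [N]. Mondal and Reinecke [MR] describe these by an equivalence with certain derived algebras.

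### New results

**Theorem A.** *Let $R$ be any commutative ring, $V$ a projective $R$-module and $H=(T(V),*)$ a commutative $B_\infty$-algebra. The following are equivalent.*

* (a) *$H$ is strictly isomorphic to $\mathrm{Sh}(V)$ as a Hopf algebra.*
* (b) *$H$ is isomorphic to $\mathrm{Sh}(V)$ as an $R$-algebra.*
* (c) *$x^{*p}\in pH$ for all primes $p$ and all $x\in T_+(V)$.*
* (d) *$\pi(x^{*p})\in pV$ for all primes $p$ and all $x\in T_+(V)$.*

*If $V$ is free, it suffices to check* (d) *for $x$ in the set $U_p$ defined below.*

If $\mathbb Q\subset R$, condition (c) is vacuous and we recover the Foissy–Patras isomorphism theorem.

Now let $V$ be free on a totally ordered homogeneous basis $X$, of any cardinality. Put $S=\mathrm{Sh}(\mathbb ZX)$, so that $T(V)=R\otimes S$. An *atom* is a Lyndon word, or a word $ll$ with $l$ an odd Lyndon word. For an even atom $e$ put $\gamma_m(e)=e^{\bullet m}/m!\in S$. For an odd atom put $\gamma_1(e)=e$. A *monomial* is a product
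$$b=\gamma_{m_1}(e_1)\bullet\cdots\bullet\gamma_{m_r}(e_r),\qquad r\ge1,$$
where $e_1>\dots>e_r$ are atoms in lexicographic order, $m_i\ge1$, and $m_i=1$ if $e_i$ is odd.

For $m\geq 2$ let $\nu_m=\gcd_{0<i<m}\binom mi$. This is $p$ if $m$ is a power of a prime $p$, and $1$ otherwise. Fix integers $\lambda_{m,i}$ with $\sum_{0<i<m}\lambda_{m,i}\binom mi=\nu_m$. For each monomial $b$ that is not an atom, define $\nu(b)\in\mathbb Z$ and $\rho_b\in S\otimes S$ as follows.

* If $r\ge2$, then $\nu(b)=1$ and $\rho_b=\gamma_{m_1}(e_1)\otimes\big(\gamma_{m_2}(e_2)\bullet\cdots\bullet\gamma_{m_r}(e_r)\big)$.
* If $b=\gamma_m(e)$ with $m\ge2$, then $\nu(b)=\nu_m$ and $\rho_b=\sum_i\lambda_{m,i}\,\gamma_i(e)\otimes\gamma_{m-i}(e)$.

The shuffle product sends $\rho_b$ to $\nu(b)b$. The *coordinates* of a structure with multiplication map $\mu$ are the elements
$$a_b=\pi\mu(\rho_b)\in V.$$

For each prime $p$, put $U_p=\{\gamma_{p^k}(e): e\text{ an even atom},\ k\ge0\}$. Fix a set $\Sigma_p\ni0$ of representatives of $V_{\rm ev}/pV_{\rm ev}$. A structure is *normal* if $a_b=0$ whenever $\nu(b)=1$, and $a_b\in\Sigma_p$ whenever $\nu(b)=p$.

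**Theorem B.** *Let $R$ be any commutative ring and $V=RX$.*

1. *Every family $(a_b)$ in $V$, with $a_b$ of the same parity as $b$, is the family of coordinates of exactly one structure.*
2. *Every structure is strictly isomorphic to a normal one.*
3. *For every family of maps $\theta_p:U_p\to V_{\rm ev}/pV_{\rm ev}$, there is exactly one normal structure with $\pi(u^{*p})\equiv\theta_p(u)$ for all $p$ and all $u\in U_p$. We denote it by $\mathrm{Sh}(X;\theta)$.*

Thus every commutative $B_\infty$-algebra on $V$ is isomorphic to some $\mathrm{Sh}(X;\theta)$, and by Theorem A this is a shuffle algebra exactly when $\theta=0$. Different nonzero $\theta$ can give isomorphic Hopf algebras.

For finite $X$, part 1 says that the universal structure is defined over a polynomial ring over $\mathbb Z$. For one even letter this is Lazard's theorem. For any $X$, part 1 shows that structures lift along every surjection $R'\to R$. In particular, each of Nori's non-commutative formal Lie groups over a perfect field $k$ of characteristic $p$ lifts to $W(k)$.

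Next let $R$ be an $\mathbb F_p$-algebra. A structure induces the $p$-semilinear map $f(v)=v^{*p}$ on $V$, which kills odd elements and takes even values. Call such a pair $(V,f)$ a *string module* if $V$ has a homogeneous basis that is a disjoint union of fixed points of $f$ and chains $\cdots\mapsto x_i\mapsto x_{i+1}\mapsto\cdots$. A chain is indexed by an interval of $\mathbb Z$, and its last element, if there is one, maps to $0$.

**Theorem C.** *Over any $\mathbb F_p$-algebra, every string module is induced by a split structure, which is unique up to strict isomorphism.*

This contains Kuhn's classification. It needs neither a grading, nor finite type, nor a perfect ground field.

Finally, let $V$ be even and free of finite rank $g$. Every structure restricts to the symmetric tensors $\Gamma(V)\subset T(V)$. By duality it gives a commutative $g$-dimensional formal group, its *abelianization*, with Lie algebra $V$.

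**Theorem D.** *Let $k$ be algebraically closed of characteristic $p$. Let $\mathcal G$ be a commutative formal Lie group over $k$ of dimension $g\ge2$. Up to isomorphism, the number of commutative $B_\infty$-algebras with abelianization isomorphic to $\mathcal G$ is one if the $p$-th power map of $\operatorname{Lie}\mathcal G$ is bijective, that is, if $\mathcal G\cong\widehat{\mathbb G}_m^g$. In all other cases it is uncountable.*

The first alternative corresponds to the classical freeness of pro-$p$ groups of cohomological dimension one. The second is the new part.

The proofs adapt Lazard's degree-by-degree method to the non-cocommutative coalgebra $T(V)$, using Radford's basis of the shuffle ring.

## 2. Cocycles on the integral shuffle ring

For a nonempty even word $e$, the symmetric group $\mathfrak S_m$ acts freely on the shuffles of $m$ copies of $e$, preserving the resulting word and its sign. Hence $e^{\bullet m}/m!$ lies in $S$. Odd elements of $S$ square to zero because $S$ is torsion-free.

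**Lemma 1.** *The monomials and $1$ form a $\mathbb Z$-basis of $S$. Thus $S$ is the tensor product of the divided power rings on the even atoms and the exterior rings on the odd atoms.*

*Proof.* Let $w=l_1^{m_1}\cdots l_r^{m_r}$ be the factorization of a word into Lyndon words $l_1>\dots>l_r$. We use Radford's theorem ([Ra]; [Re, Theorem 6.1]): every shuffle of these $m_1+\dots+m_r$ factors gives a word $\le w$, and exactly $m_1!\cdots m_r!$ shuffles give $w$. The latter must be the shuffles that keep the factors intact and only permute equal ones.

Associate with $w$ the shuffle product over $i$ of

* $\gamma_{m_i}(l_i)$, if $l_i$ is even;
* $\gamma_j(l_il_i)\bullet l_i^{\epsilon}$, if $l_i$ is odd and $m_i=2j+\epsilon$ with $\epsilon\in\{0,1\}$.

Up to signs, this is a bijection from nonempty words to monomials. The product is a combination of anagrams of $w$ that are $\le w$. By the first paragraph, the coefficient of $w$ can be computed as if the $l_i$ were distinct letters.

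For an even letter, $\gamma_m(x)=x^m$. For an odd letter, $x^i\bullet x^j$ is $x^{i+j}$ times the Gaussian binomial coefficient at $q=-1$. This gives $\gamma_j(xx)=x^{2j}$ and $x^{2j}\bullet x=x^{2j+1}$. So the coefficient of $w$ is $1$, and the transition matrix is unitriangular on each finite anagram class. ∎

Let $M$ be a $\mathbb Z/2$-graded abelian group. A *cocycle of length $n$* is an even additive map $c$, from the part of $S_+\otimes S_+$ of total length $n$ to $M$, such that
$$c(u\bullet v,w)=c(u,v\bullet w),\qquad c(u,v)=\pm c(v,u),\qquad c(u,u)=0\ \text{ for odd }u,$$
where $\pm$ is the Koszul sign.

For $u=\gamma_{p^k}(e)\in U_p$ put $u^{[p]}=\gamma_{p^{k+1}}(e)$. The map $u\mapsto u^{[p]}$ is a bijection from $U_p$ onto the monomials $b$ with $\nu(b)=p$. We have
$$u^{\bullet p}=\kappa_u\,p\,u^{[p]},\qquad \kappa_u=\frac{(p^{k+1})!}{p\,((p^k)!)^p}.$$
By Legendre's formula, $\kappa_u$ is an integer prime to $p$.

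**Lemma 2.** *Let $c$ be a cocycle of length $n$.*

1. *If $c(\rho_b)=0$ for all non-atomic monomials $b$ of length $n$, then $c=0$.*
2. *If $u\in U_p$ has length $n/p$, then $c(u^{\bullet(p-1)},u)=\kappa_u\,c(\rho_{u^{[p]}})$.*

*Proof.* We may enlarge $M$ and assume that it is divisible. We claim that $c(u,v)=h(u\bullet v)$ for some additive map $h:S\to M$.

Extend $c$ by zero to $S\otimes S$. The product
$$(s,y)(s',y')=\big(s\bullet s',\ \varepsilon(s)y'+\varepsilon(s')y+c(s,s')\big)$$
makes $S\oplus M$ a commutative ring. We construct a ring section of $S\oplus M\to S$ on each tensor factor of Lemma 1. For an odd atom $e$, take $e\mapsto(e,0)$.

Let $e$ be an even atom, and write $\gamma_i=\gamma_i(e)$. The map $\gamma_i\mapsto(\gamma_i,0)$ works unless $n$ is $m$ times the length of $e$ for some $m\ge2$. In that case the elements $c_i=c(\gamma_i,\gamma_{m-i})$ satisfy
$$c_i=c_{m-i},\qquad \binom{i+j}{i}c_{i+j}=\binom{m-i}{j}c_i\quad(i,j>0,\ i+j<m).$$
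Lazard's symmetric 2-cocycle lemma [L] states that every solution of these equations in an abelian group has the form $c_i=\frac1{\nu_m}\binom mi\,y$. Choose $z$ with $\nu_mz=y$. Then $\gamma_m\mapsto(\gamma_m,z)$ and $\gamma_i\mapsto(\gamma_i,0)$ for $i\ne m$ define a ring section.

The tensor product is the coproduct of commutative rings. So these sections combine into a ring section $s\mapsto(s,h(s))$, which proves the claim.

In particular $c(\rho_b)=\nu(b)h(b)$. The product of any two monomials is an integer multiple of $\nu(b)b$ for some non-atomic monomial $b$, which gives part 1. Part 2 follows from $u^{\bullet p}=\kappa_u\,p\,u^{[p]}$. ∎

## 3. Comparing and changing structures

All coalgebra maps preserve $1$. Let $C$ be a connected $\mathbb N$-graded coalgebra. Coalgebra maps $\Phi:C\to T(V)$, not necessarily preserving degree, correspond bijectively to their projections $\varphi=\pi\Phi:C_+\to V$ by the formula
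$$\Phi=\varepsilon+\sum_{k\ge1}\varphi^{\otimes k}\bar\Delta_k.\tag{1}$$
Here $\bar\Delta_k$ is the iterated reduced coproduct with $k$ factors. Three facts follow directly.

* **(F1)** If two such maps have equal projections in degrees $<n$, then they agree in degrees $<n$, and their difference in degree $n$ takes values in $V$.
* **(F2)** A coalgebra endomorphism of $T(V)$ acts on $V^{\otimes n}$ as $(\varphi|_V)^{\otimes n}$ modulo shorter words. It is invertible if $\varphi|_V$ is.
* **(F3)** For any structure and nonempty words $u,v$, the difference $u*v-u\bullet v$ is a combination of nonempty words shorter than $uv$.

In this section and the next, $V=RX$.

**Lemma 3.** *Let $*$ and $*'$ be structures on $V$, and let $\Phi$ be a coalgebra endomorphism of $T(V)$. Suppose that*
$$d(u,v)=\Phi(u*v)-\Phi(u)*'\Phi(v)$$
*vanishes in total length $<n$. Then in total length $n$ it defines a cocycle with values in $V$. Moreover, for $u\in U_p$ of length $n/p$,*
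$$\Phi(u^{*p})-\Phi(u)^{*'p}=\kappa_u\,d(\rho_{u^{[p]}}).\tag{2}$$

*Proof.* The map $d$ is a difference of two coalgebra maps, so by (F1) its values in length $n$ lie in $V$. Let $u,v,w$ be nonempty words of total length $n$. By (F3) and the hypothesis,
$$d(u\bullet v,w)=d(u*v,w)=\Phi(u*v*w)-\Phi(u)*'\Phi(v)*'\Phi(w).$$
The same computation applies to $d(u,v\bullet w)$. The other two cocycle conditions follow from commutativity. In the same way, $d(u^{\bullet(p-1)},u)$ equals the left side of (2). Now apply Lemma 2. ∎

For $n\ge2$ and a linear map $\psi:V^{\otimes n}\to V$, extended by zero to other lengths, let $E_\psi$ be the coalgebra automorphism with projection $\pi+\psi$. It is the identity in length $<n$ and equals $\mathrm{id}+\psi$ in length $n$.

Transport a structure along it, setting $u*'v=E_\psi(E_\psi^{-1}u*E_\psi^{-1}v)$. Products of total length $<n$ are unchanged. For nonempty words of total length $n$, (F3) gives $u*'v=u*v+\psi(u\bullet v)$. Therefore
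$$a'_b=a_b+\nu(b)\psi(b)\qquad\text{for } b \text{ of length } n.\tag{3}$$
By Lemma 1, the values $\psi(b)$ can be prescribed freely, subject to parity.

We may perform such changes successively for $n=2,3,\dots$. Each length is affected only finitely often. So the products converge to a structure, and the composite automorphisms converge to a strict isomorphism.

## 4. Proof of Theorem B

**Part 1, uniqueness.** Apply Lemma 3 with $\Phi=\mathrm{id}$, together with Lemma 2. By induction on $n$, two structures with the same coordinates in lengths $\le n$ agree in total length $\le n$.

**Part 1, existence.** If $R$ is a $\mathbb Q$-algebra, start with the shuffle product and use (3) to obtain the prescribed coordinates, one length at a time.

Next let $R$ be torsion-free over $\mathbb Z$. Construct the structure $*$ with the prescribed coordinates $a_b\in V$ on $V_{\mathbb Q}=V\otimes\mathbb Q$. We show that $\pi(u*v)\in V$ for all words $u,v$, by induction on their total length $n$.

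By the inductive hypothesis and (1), products of total length $<n$ lie in $T(V)$. For nonempty words $u,v,w$ of total length $n$, (F3) and the inductive hypothesis then give
$$\pi\big((u\bullet v)*w\big)\equiv\pi(u*v*w)\equiv\pi\big(u*(v\bullet w)\big)\pmod V.$$
Thus $c(u,v)=\pi(u*v)\bmod V$ is a cocycle of length $n$ with values in $V_{\mathbb Q}/V$. It vanishes on every $\rho_b$, since $a_b\in V$. By Lemma 2 it is zero, which completes the induction. By (1), the product $*$ restricts to $T(V)$.

An arbitrary $R$ is a quotient of a polynomial ring over $\mathbb Z$. Lift the $a_b$ to that ring, construct the structure there, and change base to $R$.

**Part 2.** By (3), for $n=2,3,\dots$ in turn, we can move each $a_b$ of length $n$ to any element of its class modulo $\nu(b)V$ of the same parity. We move it to the chosen representative.

**Part 3.** By part 1, normal structures correspond to families $(a_{u^{[p]}}\in\Sigma_p)$ indexed by the primes $p$ and the elements $u\in U_p$. Suppose that two structures have the same coordinates in lengths less than that of $u^{[p]}$. Then (2), with $\Phi=\mathrm{id}$, gives
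$$\pi(u^{*p})-\pi(u^{*'p})=\kappa_u\big(a_{u^{[p]}}-a'_{u^{[p]}}\big).$$
So $\pi(u^{*p})$ equals $\kappa_u a_{u^{[p]}}$ plus a function of the shorter coordinates. Since $\kappa_u$ is invertible modulo $p$, the congruences $\pi(u^{*p})\equiv\theta_p(u)$ have exactly one solution, found by recursion on length. ∎

## 5. Proof of Theorem A

In a commutative $\mathbb F_p$-algebra, $\mathrm{Fr}(x)=x^p$ is a $p$-semilinear ring endomorphism that kills odd elements. In a bialgebra it satisfies $\Delta\,\mathrm{Fr}=(\mathrm{Fr}\otimes\mathrm{Fr})\Delta$.

**Lemma 4.** *Let $R$ be an $\mathbb F_p$-algebra and $V=RX$. Let $G$ be a $p$-semilinear ring endomorphism of $H$ that preserves $T_+(V)$, kills odd elements and satisfies $\Delta G=(G\otimes G)\Delta$. If $\pi G(u)=\pi(u^{*p})$ for all $u\in U_p$, then $G=\mathrm{Fr}$.*

*Proof.* Suppose that $G=\mathrm{Fr}$ in lengths $<n$, and let $b$ be a monomial of length $n$. Then $G(b)-\mathrm{Fr}(b)$ is primitive, so it equals its projection. It therefore vanishes if $b\in U_p$. It also vanishes if $b$ is odd. In all other cases $b$ is not an atom and $\nu(b)$ is invertible in $\mathbb F_p$. By (F3), $b$ then equals $\nu(b)^{-1}\mu(\rho_b)$ plus shorter words. So $b$ lies in the subalgebra generated by shorter words, where the two maps agree. ∎

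The implications (a)⇒(b) and (c)⇒(d) are trivial.

**(b)⇒(c).** In $\mathrm{Sh}(V)$, the $p$-th power of a nonempty even word is divisible by $p!$, and that of an odd word is zero. So all $p$-th powers in $\mathrm{Sh}(V)/p$ are scalars. By (b), the same holds in $H/pH$. Applying the counit shows that the $p$-th powers of elements of $T_+(V)$ vanish there.

**(d)⇒(a) for free $V$.** Assume (d) only for $x\in U_p$. Apply Lemma 4 to $H/pH$ with $G(x)=\varepsilon(x)^p$. This gives (c), which is invariant under Hopf isomorphisms. By Theorem B(2), we may therefore assume that $H$ is normal and satisfies (c). Both $H$ and $\mathrm{Sh}(V)$ are then normal with $\theta=0$. By Theorem B(3) they are equal.

**(d)⇒(a) for projective $V$.** Choose $V'$ such that $W=V\oplus V'$ is free on a homogeneous basis. Let $P:T(W)\to T(V)$ and $P':T(W)\to T(V')$ be induced by the projections. By (1), a coalgebra map into $T(W)$ is the same as a pair of coalgebra maps into $T(V)$ and $T(V')$. Hence there is a unique coalgebra map $T(W)\otimes T(W)\to T(W)$ making $P$ multiplicative into $H$ and $P'$ multiplicative into $\mathrm{Sh}(V')$.

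This product is associative, unital and graded commutative, and the inclusion $H\to T(W)$ is multiplicative. Indeed, each of these assertions is an equality of coalgebra maps, which can be checked after applying $P$ and $P'$.

Odd words $w$ also square to zero, by induction on length. The terms of $\Delta w$ anticommute, and all except $w\otimes1$ and $1\otimes w$ square to zero by induction. So $w*w$ is primitive. It is killed by $P$ and $P'$, so it is zero.

We thus have a structure on $W$. It satisfies (d), since $H$ and $\mathrm{Sh}(V')$ do. By the free case we obtain Hopf maps
$$H\longrightarrow T(W)\xrightarrow{\ \sim\ }\mathrm{Sh}(W)\longrightarrow\mathrm{Sh}(V)$$
whose composite is the identity on $V$. By (F2) the composite is an isomorphism. ∎

**Corollary 5.** *Let $A$ be a commutative non-unital $R$-algebra that is projective as a module. Then $\mathrm{QSh}(A)\cong\mathrm{Sh}(A)$ if and only if $a^p\in pA$ for all primes $p$ and all $a\in A$.*

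*Proof.* In $\mathrm{QSh}(A)$ we have $\pi(x^{*p})=\pi(x)^p$ for $x\in T_+(A)$. ∎

This gives a complete criterion for the question studied in [BG], for spaces of finite type.

**Corollary 6.** *Let $K$ be a connected CW complex of finite type with torsion-free integral homology. The Hopf algebra $H_*(\Omega\Sigma K;\mathbb Z)$ is a tensor algebra on primitive generators if and only if $p$-th powers vanish in $\widetilde H^*(K;\mathbb F_p)$ for every prime $p$.*

*Proof.* By the Bott–Samelson theorem, the graded dual is $\mathrm{QSh}(A)$ with $A=\widetilde H^*(K;\mathbb Z)$. Apply Corollary 5. The isomorphism can be taken graded: strict isomorphisms to $\mathrm{Sh}(A)$ correspond by (1) to retractions $T_+(A)\to A$ that kill products, and the degree-preserving part of such a retraction is another one. ∎

Two examples show that Theorem A is sharp.

*Projectivity cannot be dropped.* Take $R=\mathbb Z$ and $A=(\mathbb Z/2)x\oplus(\mathbb Z/4)y$, with $x^2=2y$ and all other products zero. Then $\mathrm{QSh}(A)$ satisfies (d). But $x*x=2y$ is a nonzero decomposable primitive, and a shuffle algebra has none.

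*The strict isomorphism can be natural only over $\mathbb Q$-algebras.* Let $A$ be the augmentation ideal of $R[x_1,\dots,x_p]/(x_1^2,\dots,x_p^2)$. It satisfies the condition of Corollary 5. A natural strict isomorphism would give a retraction $\varphi:T_+(A)\to A$ that kills products and commutes with cyclic permutations of the $x_i$. The product $x_1*\cdots*x_p$ is a sum over the ordered set partitions of $\{1,\dots,p\}$. The cyclic group acts freely on those with at least two blocks. So the coefficient of $x_1\cdots x_p\in A$ in $\varphi(x_1*\cdots*x_p)=0$ lies in $1+pR$. Hence $p$ is invertible in $R$.

## 6. Proof of Theorem C

Let $X$ be a basis as in the definition of a string module. Order each chain along its arrows. Order the set of chains and fixed points arbitrarily, and give $X$ the resulting total order. Then $f$ is strictly increasing on the letters that it does not kill.

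Let $G=\bigoplus_n f^{\otimes n}$. A strictly increasing substitution of even letters preserves Lyndon words and their order. So for each monomial $b$ there are two possibilities:

* $b$ involves a letter killed by $f$. Then $Gb=0$, and $(G\otimes G)\rho_b=0$ if $b$ is not an atom.
* $Gb$ is a monomial with the same exponents as $b$. Then $(G\otimes G)\rho_b=\rho_{Gb}$ if $b$ is not an atom.

We put $a_{Gb}=0$ in the first case. Over an $\mathbb F_p$-algebra, "normal" simply means that $a_b=0$ whenever $\nu(b)\ne p$.

**Existence.** By base change it suffices to treat $R=\mathbb F_p$, where $G$ is a linear coalgebra map. Take $H=\mathrm{Sh}(X;\theta)$ with $\theta_p(u)=f\pi(u)$.

We first show that $G$ is multiplicative. Suppose that $d(u,v)=G(u*v)-Gu*Gv$ vanishes in total length $<n$. By Lemma 3 it is a cocycle with values in $V$ in length $n$. Let $b$ be a non-atomic monomial of length $n$. If $\nu(b)\ne p$, then
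$$d(\rho_b)=f(a_b)-a_{Gb}=0.$$
If $b=u^{[p]}$, then $Gu\in U_p\cup\{0\}$, and (2) gives
$$\kappa_u\,d(\rho_b)=f\pi(u^{*p})-\pi\big((Gu)^{*p}\big)=f^2\pi(u)-f\pi(Gu)=0.$$
By Lemma 2, $d$ vanishes in length $n$.

Lemma 4 now gives $\mathrm{Fr}=G$. So $H$ induces $f$ on $V$, and $\pi$ is a retraction commuting with $p$-th powers.

**Uniqueness.** Let a split structure be given, with retraction $\varphi$. By (1), the strict coalgebra automorphism $\Phi$ with projection $\varphi$ satisfies $\Phi\,\mathrm{Fr}=G\Phi$. After transport along $\Phi$, the Frobenius is $G$.

It remains to compare two structures $*$ and $*'$ that both have Frobenius $G$. Suppose that they agree in total length $<n$. By (2), $a_b=a'_b$ for all $b$ of length $n$ with $\nu(b)=p$. Define $\psi$ on monomials of length $n$ by
$$\psi(b)=\begin{cases}\nu(b)^{-1}(a'_b-a_b)&\text{if $b$ is not an atom and }\nu(b)\ne p,\\ 0&\text{otherwise.}\end{cases}$$
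By (3), transporting $*$ along $E_\psi$ makes the two structures agree in total length $\le n$.

Since $G$ is multiplicative for both products, $f(a_b)=a_{Gb}$ and $f(a'_b)=a'_{Gb}$. Hence $f\psi=\psi G$. By (1), $E_\psi$ commutes with $G$, so the transported structure still has Frobenius $G$. Iterating over $n$ gives the required strict isomorphism. ∎

Positively graded Frobenius modules of finite type over a perfect field are string modules [Ku, §2]. All the constructions above preserve such a grading, so we recover Kuhn's classification. The following case has no grading and no nilpotence hypothesis.

**Corollary 7.** *Let $k$ be algebraically closed of characteristic $p$, and take all modules even. Then $H\mapsto(V,f)$ induces a bijection between isomorphism classes of split commutative $B_\infty$-algebras whose primitives are finitely generated over the twisted polynomial ring $k[F]$, and isomorphism classes of finitely generated $k[F]$-modules.*

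*In particular, for finite-dimensional commutative algebras $A$ and $B$, we have $\mathrm{QSh}(A)\cong\mathrm{QSh}(B)$ if and only if some linear isomorphism $A\to B$ commutes with $p$-th powers.*

*Proof.* A finitely generated module over the principal ideal domain $k[F]$ is the sum of a free module and a finite-dimensional one. The latter is the sum of nilpotent chains and a part on which $F$ is bijective. By Lang's theorem, a bijective $p$-semilinear operator on a finite-dimensional $k$-space has a basis of fixed vectors. So the module is a string module, and Theorem C applies. Quasi-shuffle algebras are split by $\pi$. ∎

Some hypothesis on $(V,f)$ is necessary in Theorem C. Let $p\ge5$, and let $f$ be a nontrivial unipotent automorphism of $\mathbb F_p^2$. A split structure could be arranged to have Frobenius $\bigoplus f^{\otimes n}$, a Hopf automorphism of order $p$. This would act with order $p$ on the abelianization, which over $\overline{\mathbb F}_p$ is $\widehat{\mathbb G}_m^2$. But $\mathrm{GL}_2(\mathbb Z_p)$ has no element of order $p$.

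## 7. Proof of Theorem D

Here $X$ consists of $g$ even letters. By (1), a coalgebra map from a cocommutative connected graded coalgebra into $T(V)$ lands in $\Gamma(V)$. So all structures and all isomorphisms restrict to $\Gamma(V)$. The dual of $\Gamma(V)$ is $k[[t_1,\dots,t_g]]$, so commutative bialgebra products on $\Gamma(V)$ are commutative formal group laws.

The monomials whose atoms are all letters form, with $1$, a basis of $\Gamma(V)$. Over $\mathbb Z$ they span a tensor factor of $S$. Lemma 2 holds for this factor, and Lemma 3 holds for maps with source $\Gamma(V)$, with the same proofs.

**Every $\mathcal G$ occurs.** Let $\mu_0$ be the product on $\Gamma(V)$ given by a law for $\mathcal G$. By Theorem B(1), there is a structure with $a_b=\pi\mu_0(\rho_b)$ for all non-atomic monomials $b\in\Gamma(V)$. By Lemmas 2 and 3, it restricts to $\mu_0$. It is isomorphic to some $\mathrm{Sh}(X;\theta^0)$.

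The same two lemmas, with formula (2), show that $\mathrm{Sh}(X;\theta)$ has the same abelianization whenever
$$\theta(\gamma_{p^j}(x))=\theta^0(\gamma_{p^j}(x))\qquad\text{for all }x\in X,\ j\ge0.\tag{4}$$

**The bijective case.** As in (F2), $\mathrm{Fr}$ acts on $V^{\otimes n}$ as $f^{\otimes n}$ modulo shorter words. If $f$ is bijective, then $\mathrm{Fr}$ is bijective on each finite-dimensional space $T_{\le n}(V)$. By Lang's theorem, $T_+(V)=k\otimes_{\mathbb F_p}T_+(V)^{\mathrm{Fr}}$ and $V=k\otimes_{\mathbb F_p}V^f$. Any $\mathbb F_p$-linear retraction between the fixed spaces shows that $H$ is split. Theorem C gives uniqueness.

**The non-bijective case.** Let $U_{\le N}$ be the set of elements of $U_p$ of length $\le N$. Let $Y_N$ be the affine space of maps $U_{\le N}\to V$.

*Claim.* Fix $H$ with $f$ not bijective, and let $N\ge2$. The restrictions to $U_{\le N}$ of the $\theta$ with $\mathrm{Sh}(X;\theta)\cong H$ lie in a closed subset of $Y_N$ of codimension at least $N-1$.

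To prove this, let $Z_N$ be the set of coalgebra automorphisms $\Phi$ of $T_{\le N}(V)$ that transport the product of $H$ to one that is normal through length $N$. Write $\Phi=\Psi\circ T(h)$, where $h\in\mathrm{GL}(V)$ and $\Psi$ is strict with projection $\psi$.

By (3), the transported coordinate $a_b$ equals $\nu(b)\psi(b)$ plus a regular function of $h$ and of the components of $\psi$ in shorter lengths. So normality determines $\psi(b)$ recursively for $b\notin U_p$, and imposes no other condition. Thus
$$Z_N\cong\mathrm{GL}(V)\times V^{U_{\le N}\setminus X}$$
is an irreducible variety of the same dimension as $Y_N$. The restrictions in the claim lie in the image of the morphism
$$\alpha:Z_N\to Y_N,\qquad \alpha(\Phi)(u)=\pi\,\Phi\,\mathrm{Fr}\,\Phi^{-1}(u).$$

Fix $\Phi\in Z_N$, and put $\mathrm{Fr}'=\Phi\,\mathrm{Fr}\,\Phi^{-1}$ and $f'=hfh^{-1}$. The kernel of $f'$ is nonzero, and its image lies in a hyperplane $W$. Let $D$ be the space of linear maps $\delta:V^{\otimes N}\to\ker f'$ that vanish on $W^{\otimes N}$ and on all shuffle products of nonempty words.

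For $\delta\in D$, formula (3) shows that $E_\delta\Phi\in Z_N$. On $T_{\le N}(V)$ we have
$$E_\delta^{\pm1}=\mathrm{id}\pm\delta,\qquad \delta\,\mathrm{Fr}'=0,\qquad \mathrm{Fr}'\delta=0.$$
Therefore $\alpha(E_\delta\Phi)=\alpha(\Phi)$, and the fibre through $\Phi$ has dimension at least $\dim D$.

Choose an ordered basis of $W$ and add a largest vector $y\notin W$. Since $g\ge2$, there is a basis vector $x\in W$. In the associated monomial basis, consider the coefficient functionals of the $N-1$ Lyndon words $x^iy^{N-i}$ with $0<i<N$. By Lemma 1, they are linearly independent and vanish on shuffle products and on $W^{\otimes N}$. Hence $\dim D\ge N-1$. Every nonempty fibre of $\alpha$ thus has dimension at least $N-1$, which proves the claim.

Now let $H_1,H_2,\dots$ be any sequence of commutative $B_\infty$-algebras with abelianization isomorphic to $\mathcal G$. We construct $\theta$ satisfying (4) in stages. Suppose that before stage $j$ it has been fixed through length $M$. Its extensions through length $N$ that satisfy (4) form an affine subspace of $Y_N$ of codimension at most
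$$g\,|U_{\le M}|+g^2(1+\log_pN).$$
For large $N>M$, this is less than $N-1$. So we can choose an extension outside the closed set that the claim attaches to $H_j$.

The resulting $\mathrm{Sh}(X;\theta)$ has abelianization isomorphic to $\mathcal G$ and is isomorphic to no $H_j$. Hence there are uncountably many isomorphism classes. ∎
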